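\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}
\usepackage[numbers]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\vhat}{\widehat{v}}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\textnormal{d}}
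\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{The price of drift in matrix empirical Bernstein \\ confidence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how the width of a confidence sequence (CS) for the average conditional mean of bounded $d\times d$ matrices must depend on the dimension. Empirical Bernstein bounds have radius $\sigma\sqrt{2\log(d)/t}$ or more, even when the sample mean has error $2\sigma/\sqrt t$. We give a fully empirical CS that is valid under arbitrary dependence and drift. After polylogarithmically many iid observations, its radius is essentially that of the matching Gaussian matrix plus $2\sigma\sqrt{\log(d)/(t\log t)}$, and the extra term disappears once $t\geq d^{1+\eps}$. We prove that the extra term, its constant 2, and the threshold $t\approx d$ are all optimal, among confidence sets of any shape. The lower bound comes from a mixture of drifting streams whose observations are exactly iid.
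\end{abstract}

\section{Introduction}

Let $(X_t)_{t\geq1}$ be a stream of symmetric $d\times d$ random matrices with eigenvalues in $[0,1]$. We assume nothing about their joint law, and we want to track the average conditional mean $M_t=t^{-1}\sum_{i\leq t}\E[X_i|X_1,\dots,X_{i-1}]$. A $(1-\alpha)$-confidence sequence (CS) for $(M_t)$ is a sequence of sets $(C_t)$, computed from the data, such that
\begin{equation}
\label{eq:cs}
\P(M_t\in C_t\text{ for all }t\geq1)\geq1-\alpha.
\end{equation}
We call a CS, or a confidence set at a single time, \emph{drift-valid} if its guarantee holds for every joint law. \citet{howard2021} gave variance-adaptive drift-valid CSs for scalars, and \citet{chugg2025} recently gave closed-form ones for scalars and matrices.

Following these authors, we require validity for all streams and measure width on iid streams. The question is whether the first requirement costs anything in the second. For scalars it costs nothing to first order, since the CS of \citet{howard2021} attains the constant in the law of the iterated logarithm.

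For matrices there is a large gap. Suppose the data are iid, and let $G$ be the centered Gaussian matrix with the same covariance as $X_1$. Write $\sigma^2=\|\E G^2\|$ for its matrix variance and $\sigma_*^2=\sup_{|u|=1}\E\langle u,Gu\rangle^2$ for its weak variance. With probability $1-\alpha$, the operator norm $\|G\|$ is at most
\begin{equation}
\label{eq:omega}
\omega_\alpha(G):=\E\|G\|+\sigma_*\sqrt{2\log(1/\alpha)}.
\end{equation}
Universality theorems \citep{bvh2024,tropp2026} transfer bounds of this kind to independent sums, so $\omega_\alpha(G)/\sqrt t$ is the natural benchmark for the radius. It is often free of the dimension. For example, if $X_t$ is the projection onto a uniformly random subspace of dimension $d/2$, then $\omega_\alpha(G)\approx2\sigma$. Matrix empirical Bernstein bounds \citep{wang2025,chugg2025} have $\sigma\sqrt{2\log d}$ or more in its place.

This paper shows that part of the gap can be removed and that the rest cannot.

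\paragraph{Main results.}
Theorem~\ref{thm:cs} presents a fully empirical drift-valid CS, a ball of radius $W_t$ around the sample mean $\Xbar_t$. Theorem~\ref{thm:width} bounds its radius under \emph{every} iid law. To simplify the discussion, suppose that $\sigma$ is of constant order. Once $t$ exceeds a power of $\log d$, and up to a factor that can be taken arbitrarily close to one,
\begin{equation}
\label{eq:intro-width}
W_t\leq\frac{\omega_{\alpha'}(G)}{\sqrt t}+2\sigma\sqrt{\frac{\log(3d/\alpha')}{t\log t}},
\end{equation}
where $\log(1/\alpha')\approx\log(1/\alpha)+\log\log t$. The second term is the matrix Bernstein bound with $2\log d$ replaced by $4\log(d)/\log(t)$. It can be dropped once $t\geq d^{1+\eps}$.

One might expect the second term to be an artifact of the proof. Theorem~\ref{thm:lower} shows that it is not. On random projections, and on a large class of rotation-invariant laws, every drift-valid confidence set has radius at least
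\begin{equation}
\label{eq:intro-lower}
(2-o(1))\,\sigma\sqrt{\frac{\log d}{t\log t}}\qquad\text{when }\log\log d\ll\log t\ll\log d.
\end{equation}
This matches~\eqref{eq:intro-width}, including the constant. The same theorem shows that the Gaussian benchmark is out of reach whenever $t=o(d)$. Both statements hold for sets of any shape that need only be valid at the single time $t$. Table~\ref{tab:widths} collects the results.

\begin{table}[h!]
\centering
\small
\begin{tabular}{c|c|c|c}
\emph{Sample size} & \emph{Matrix Bernstein} & $W_t$ (Thm~\ref{thm:width}) & \emph{Lower bound} (Thm~\ref{thm:lower})\\ \hline
$\log\log d\ll\log t\ll\log d$ & $\sqrt{2\log d}$ & $2\sqrt{\log d/\log t}$ & $2\sqrt{\log d/\log t}$\\
$t=d^{c}$, $0<c<1$ & $\sqrt{2\log d}$ & $2+2/\sqrt c$ & $2.06$\\
$t=d^{c}$, $c>1$ & $\sqrt{2\log d}$ & $2$ & ---
\end{tabular}
\caption{Limiting radii on iid random projections, in units of $\sigma/\sqrt t$, as $d\to\infty$ and the tuning parameter $\eps$ of our CS tends to zero. The Gaussian benchmark is 2 in every row.}
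\label{tab:widths}
\end{table}

The cost in~\eqref{eq:intro-lower} comes from allowing drift and dependence \emph{together}. If the conditional mean is constant, or if the observations are independent, then simple confidence sets have radius $O(t^{-1/2})$ on the same data (Appendix~\ref{app:no-price}).

Let us outline the two arguments. For the upper bound we monitor the tensor $\sum_iY_i\otimes Y_i$, where $Y_i$ is the $i$th prediction residual. This tensor concentrates in operator norm after polylogarithmically many samples. We show that if it is within relative error $\delta$ of its Gaussian counterpart, then only about a $1/\log(1/\delta)$ fraction of the variance can contribute to the Bernstein term. For iid data $\delta\approx t^{-1/2}$, which produces the constant in~\eqref{eq:intro-width}.

For the lower bound we start from iid data and a random unit vector. Working backwards in time, we build nested subspaces that almost contain this vector. An observer who is shown the subspaces sees a stream that drifts along the vector. The dimension $d$ limits the size of the subspaces, and hence the amount of drift.

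\paragraph{Contributions.} Our contributions are the following.
\begin{enumerate}
\item We prove a Gaussian comparison inequality for arbitrary bounded matrix martingales whose hypothesis can be checked on the observed data.
\item We use it to construct a fully empirical drift-valid CS whose leading term is the Gaussian width, for every iid law.
\item We prove matching lower bounds, which identify the price of drift and the sample size at which it vanishes.
\end{enumerate}

\paragraph{Outline.}
After recalling existing bounds, we present the comparison inequality in Section~\ref{sec:comparison}. Section~\ref{sec:cs} builds the CS and analyzes its width. Section~\ref{sec:lower} gives the lower bounds. Appendix~\ref{app:related} discusses further related work, and Appendix~\ref{app:proofs} contains the longer proofs.

\subsection{State-of-the-art matrix bounds}

The closed-form CS of \citet{chugg2025} controls the largest eigenvalue of $\Xbar_t-M_t$. Its width on iid data is at least of order $\sigma\sqrt{\log(dt/\alpha)/t}$. The fixed-time bounds of \citet{wang2025} have limiting width $\sigma\sqrt{2\log(d/\alpha)/t}$, matching the oracle matrix Bernstein inequality. \citet{martinez2026} replace $d$ by an intrinsic dimension, but this equals $d$ for the rotation-invariant laws considered here.

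The closest result to our upper bound is due to \citet[Theorem 5.2]{tropp2026}, who compares the largest eigenvalue of a matrix martingale with that of a Gaussian matrix. The Gaussian covariance is fixed in advance and acts as an envelope for the conditional covariances of the martingale. These are not observed. Moreover, the sample covariance of $t$ matrices has rank at most $t$, so it is singular until $t$ is of order $d^2$. Theorem~\ref{thm:lower} shows that this is a real obstacle: when $t=o(d)$, no check on the data can certify the Gaussian bound.

\subsection{Notation and conventions}
\label{sec:notation}

We write $\calS_d$ for the real symmetric $d\times d$ matrices, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the Euclidean norm. For $A\in\calS_d$, define
\[
\wt A:=A\oplus(-A),\qquad Q(A):=A^2\oplus(A\otimes A).
\]
The top eigenvalue of $\wt A$ is $\|A\|$, and $\|Q(A)\|=\|A\|^2$. The radius of a set $C\subseteq\calS_d$ is $\rad(C):=\frac12\sup_{A,B\in C}\|A-B\|$. Confidence sets are assumed to be jointly measurable.

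Let $\calF_t=\sigma(X_1,\dots,X_t)$ and $\E_t=\E[\,\cdot\,|\calF_t]$. Let $(\Xhat_t)$ be a predictable sequence in $\calS_d$ with eigenvalues in $[0,1]$, and set
\[
Y_t:=X_t-\Xhat_t,\quad \xi_t:=X_t-\E_{t-1}X_t,\quad S_t:=\sum_{i\leq t}\xi_i,\quad V_t:=\Big\|\sum_{i\leq t}Y_i^2\Big\|.
\]
Thus $S_t=t(\Xbar_t-M_t)$, and $Y_t$ and $V_t$ are observable. Let $\psi_E(\lambda)=-\log(1-\lambda)-\lambda$. By \citet[Theorem 4.2]{wang2025}, for $\lambda\in(0,1)$ the process $\tr\exp\{\lambda\wt S_t-\psi_E(\lambda)\sum_{i\leq t}\wt Y_i^2\}$ is a supermartingale. Since $\psi_E(\lambda)\leq\lambda^2$ for $\lambda\leq1/2$, it follows that for $\lambda\in(0,1/2]$,
\begin{equation}
\label{eq:wr}
\exp\{\lambda\|S_t\|-\lambda^2V_t\}\text{ is dominated by a supermartingale with initial value }2d.
\end{equation}

For any centered Gaussian matrix $G$ in $\calS_d$ we define $\sigma(G)$, $\sigma_*(G)$ and $\omega_\alpha(G)$ as above. We use the standard bounds (\citep[Section 4]{tropp2012} and \citep[Theorem 5.5]{blm2013})
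\begin{equation}
\label{eq:gauss}
\E e^{\lambda\|G\|}\leq2d\,e^{\lambda^2\sigma^2(G)/2},\qquad \E e^{\lambda\|G\|}\leq e^{\lambda\E\|G\|+\lambda^2\sigma_*^2(G)/2},\qquad\lambda>0,
\end{equation}
together with $\sigma(G)/2\leq\E\|G\|\leq\sigma(G)\sqrt{2\log(2d)}$.

\section{A new Gaussian comparison for matrix martingales}
\label{sec:comparison}

Matrix Bernstein inequalities replace the top eigenvalue by the smooth function $\log\tr\exp$. Its second derivative in the direction $H$ is governed by the Kubo--Mori form
\[
\calK_\rho(H):=\int_0^1\tr(\rho^sH\rho^{1-s}H)\,\d s,
\]
where $\rho$ is a positive definite matrix of trace one. In our setting $\rho$ depends on the unobserved martingale, so we need estimates that hold for all $\rho$. The usual one is $\sum_i\calK_\rho(H_i)\leq\|\sum_iH_i^2\|$. The following lemma says that most of this sum can instead be charged to a reference matrix.

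\begin{lemma}
\label{lem:kubo}
Let $\rho\in\calS_p$ be positive definite with trace one, let $H_1,\dots,H_k\in\calS_p$, and let $G$ be a square-integrable random matrix in $\calS_p$. Set $V=\|\sum_iH_i^2\|$ and $D=\|\sum_iH_i\otimes H_i-\E[G\otimes G]\|$. Then, for every $h>0$,
\begin{equation}
\sum_{i\leq k}\calK_\rho(H_i)-\E\calK_\rho(G)\leq\min\left\{\frac{V+(e^h-1)D}{h},\ \sqrt p\,D\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Work in an eigenbasis $(e_x)$ of $\rho$, with eigenvalues $(\rho_x)$. Put $a_{xy}=\sum_i(H_i)_{xy}^2$, $b_{xy}=\E G_{xy}^2$ and $\lambda_{xy}=\int_0^1\rho_x^s\rho_y^{1-s}\d s$. The left side equals $\sum_{x,y}(a_{xy}-b_{xy})\lambda_{xy}$. The rows of $a$ sum to at most $V$. The matrix $a-b$ is the compression of $\sum_iH_i\otimes H_i-\E[G\otimes G]$ to the span of the vectors $e_x\otimes e_x$, so $\|a-b\|\leq D$. In particular, each row of $a-b$ has $\ell_1$ norm at most $\sqrt p\,D$. Since $\lambda_{xy}\leq(\rho_x+\rho_y)/2$, this gives the second bound.

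For the first bound, cut the real line into intervals of length $2h$ with a uniformly random offset. Group the indices into cells according to the interval that contains $\log\rho_x$. Two indices are separated with probability at most $|\log\rho_x-\log\rho_y|/(2h)$, and $\lambda_{xy}|\log\rho_x-\log\rho_y|=|\rho_x-\rho_y|$. Because $b_{xy}\geq0$, the expected contribution of the separated pairs is at most
\[
\sum_{x,y}a_{xy}\frac{\rho_x+\rho_y}{2h}\leq\frac Vh.
\]
Within a cell $J$, the eigenvalues differ by a factor of at most $e^{2h}$. Hence
\[
\sum_{x,y\in J}(a_{xy}-b_{xy})\rho_x^s\rho_y^{1-s}\leq D\Big(\sum_{x\in J}\rho_x^{2s}\sum_{y\in J}\rho_y^{2-2s}\Big)^{1/2}\leq De^{h|2s-1|}\sum_{x\in J}\rho_x.
\]
Summing over cells and integrating over $s$ gives $(e^h-1)D/h$.
\end{proof}

We apply the lemma on short blocks of time, during which $\rho$ barely moves, and replace each block of the martingale by a Gaussian. To state the result, fix $\eps\in(0,1]$ and define the tolerance
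\begin{equation}
\label{eq:tolerance}
\Delta(v,L,h):=\frac{\eps^3v}{10^6L^4h^3\min\{e^h,\,h\sqrt d\}}.
\end{equation}

\begin{theorem}
\label{thm:comparison}
Let $(X_t)$ be any stream in $\calS_d$ with eigenvalues in $[0,1]$. Fix $n\geq1$, $h\geq1$, $\alpha\in(0,1)$ and the law of a centered Gaussian matrix $G$ with $\sigma(G)\leq1$. Set $v=n\sigma^2(G)$, $L=\log(3d/\alpha)$ and
\[
D_t:=\max_{s\leq t}\Big\|\sum_{i\leq s}Q(Y_i)-s\,\E Q(G)\Big\|.
\]
Then, with probability at least $1-\alpha$, every $t\leq n$ with $D_t+2L\leq\Delta(v,L,h)$ satisfies
\begin{equation}
\label{eq:comparison}
\|S_t\|\leq\sqrt n\,\omega_\alpha(G)+(1+\eps)\sqrt{\frac{2vL}{h}}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{proof:comparison}. The last term of~\eqref{eq:comparison} is the usual Bernstein term divided by $\sqrt h$. For iid data, $D_t$ is of order $\sqrt v$ up to logarithmic factors. We may therefore take $h$ close to $\frac12\log v$, and much larger when $v\gg d$.

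\section{An empirical Bernstein CS via Gaussian comparison}
\label{sec:cs}

To turn Theorem~\ref{thm:comparison} into a CS, we learn the reference matrix from a short initial segment of the stream and stitch over geometrically spaced horizons, as in \citet{howard2021}. The initial segment is handled by an ordinary empirical Bernstein bound. Define
\[
U_t:=\min_{k\geq1}\left\{2^{-k}V_t+2^k\log\frac{4dk(k+1)}{\alpha}\right\}.
\]
Apply Ville's inequality to~\eqref{eq:wr} with $\lambda=2^{-k}$ at level $\alpha/(2k(k+1))$. A union bound shows that, with probability at least $1-\alpha/2$, we have $\|S_t\|\leq U_t$ for all $t$.

Fix $\eps\in(0,1]$ and let $\eta=1+\eps$. Time $t$ belongs to epoch $j=\max\{1,\lceil\log_\eta t\rceil\}$. With $\zeta$ the Riemann zeta function, the deterministic parameters of this epoch are
\[
n=\lfloor\eta^j\rfloor,\qquad\alpha_j=\frac{\alpha}{2\zeta(\eta)j^\eta},\qquad L=\log\frac{3d}{\alpha_j},\qquad m=\left\lceil\frac{n}{j^2L}\right\rceil.
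\]
Note that $t\leq n\leq\eta t$. From the first $m$ observations we form
\[
\Ghat=\frac1{\sqrt m}\sum_{i\leq m}g_iY_i,\qquad\vhat=\frac nmV_m,\qquad
h=\begin{cases}\log(\vhat)/(2\eta),&\vhat<d^\eta,\\ L\log\vhat,&\vhat\geq d^\eta,\end{cases}
\]
where the $g_i$ are independent standard Gaussians. We regard $\Ghat$ as a Gaussian matrix with the data held fixed. Finally, let $T_s=\sum_{i\leq s}Q(Y_i)$, and call $t$ \emph{certified} if $t>m$, $h\geq1$ and
\begin{equation}
\label{eq:certified}
\Dhat_t:=\max_{m\leq s\leq t}\Big\|T_s-\frac smT_m\Big\|\leq\Delta(\vhat,L,h)-2L.
\end{equation}

\begin{theorem}
\label{thm:cs}
At certified times, let
\begin{equation}
\label{eq:radius}
W_t:=\frac1t\min\left\{U_t,\ \ U_m+\sqrt n\,\omega_{\alpha_j}(\Ghat)+\eta\sqrt{\frac{2\vhat L}{h}}\right\},
\end{equation}
and at all other times let $W_t:=U_t/t$. Then the balls $\{A\in\calS_d:\|A-\Xbar_t\|\leq W_t\}$ form a drift-valid $(1-\alpha)$-CS for $(M_t)$.
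\end{theorem}

\begin{proof}
Fix an epoch and condition on $\calF_m$. Then $h$ and the law of $\Ghat$ are nonrandom, with $n\sigma^2(\Ghat)=\vhat\leq n$ and $\E_gQ(\Ghat)=T_m/m$. Apply Theorem~\ref{thm:comparison} at level $\alpha_j$ to the stream $(X_{m+i})_{i\geq1}$. Its discrepancy at step $t-m$ is $\Dhat_t$. So, except with probability $\alpha_j$, we have $\|S_t-S_m\|\leq\sqrt n\,\omega_{\alpha_j}(\Ghat)+\eta\sqrt{2\vhat L/h}$ at all certified times of the epoch. Since $\sum_j\alpha_j=\alpha/2$, combining this with the bounds $\|S_t\|\leq U_t$ completes the proof.
\end{proof}

\begin{remark}
The radius is explicit apart from $\omega_{\alpha_j}(\Ghat)$, and any upper bound on that quantity preserves validity. The expectation $\E_g\|\Ghat\|$ can be estimated by simulation, with error controlled by Gaussian concentration. The weak variance may be hard to compute, but it is at most $\sigma^2(\Ghat)=V_m/m$. We have not optimized the constants in~\eqref{eq:tolerance}. With these constants, certification requires extremely large samples, so the CS should be viewed as a statement about what is achievable.
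\end{remark}

\subsection{Asymptotic width}

We now take the data to be iid. The next bound is uniform over laws and dimensions, so it applies when $d$ is far larger than $t$.

\begin{theorem}
\label{thm:width}
For each $\eps\in(0,1]$ there is a constant $K$, depending only on $\eps$, with the following property. Let $(X_t)$ be iid in $\calS_d$ with eigenvalues in $[0,1]$, let $G$ be the centered Gaussian matrix with the same covariance, and let $\sigma=\sigma(G)$. Take $\Xhat_t=t^{-1}(I/2+\sum_{i<t}X_i)$. If $t\sigma^2\geq\log^K(3dt/\alpha)$, then with probability at least $1-t^{-2}$,
\begin{equation}
\label{eq:width}
\sqrt t\,W_t\leq(1+\eps)^3\left(\omega_{\alpha_j}(G)+2\sigma\sqrt{\frac{\log(3d/\alpha_j)}{\log(t\sigma^2)}}\right).
\end{equation}
If also $t\sigma^2\geq2d^{1+\eps}$, then the second term can be omitted.
\end{theorem}

The proof is in Appendix~\ref{proof:width}. Here $\log(1/\alpha_j)=\log(1/\alpha)+\eta\log\log t+O_\eps(1)$. For a fixed law with $\sigma>0$, the Borel--Cantelli lemma gives $\limsup_t\sqrt{t/\log\log t}\,W_t\leq\eta^4\sqrt2\,\sigma_*(G)$ almost surely. For $d=1$ and $\eps\to0$ this recovers the limiting width of \citet{howard2021}.

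\section{Lower bounds}
\label{sec:lower}

A law on $\calS_d$ is \emph{rotation-invariant} if $OXO^\top$ has the same law as $X$ for every orthogonal matrix $O$. In that case $\E X=\mu I$ and $\E(X-\mu I)^2=\sigma^2I$ for scalars $\mu$ and $\sigma$. As before, $\sigma_*^2=\Var\langle u,Xu\rangle$ for any unit vector $u$.

The next theorem concerns a sequence of problems in which $\alpha$ is fixed, while $d$, $n$, the law, and an auxiliary integer $r\geq1$ may all vary.

\begin{theorem}
\label{thm:lower}
Let $X_1,\dots,X_n$ be iid from a rotation-invariant law with eigenvalues in $[0,1]$. Suppose that
\begin{equation}
\label{eq:lower-assumptions}
\frac{\sigma_*}{\sigma}\to0,\qquad\frac{r}{n\sigma^2}\to0,\qquad\frac{(6n/r)^r}{d}\to0.
\end{equation}
Let $C_n$ be any drift-valid $(1-\alpha)$-confidence set for $M_n$. With probability at least $1-2\alpha-o(1)$:
\begin{enumerate}
\item[(a)] if $r\to\infty$, then $\rad(C_n)\geq(2-o(1))\,\sigma\sqrt{r/n}$;
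\item[(b)] if $r=1$, then $\rad(C_n)\geq2.06\,\sigma/\sqrt n$.
\end{enumerate}
\end{theorem}

\subsection{Hiding a drift in iid data}

Our starting point is that a drift-valid set must also cover the average conditional mean in every larger filtration.

\begin{lemma}
\label{lem:hidden}
Let $H_0,\dots,H_{n-1}$ be random elements of standard Borel spaces, jointly distributed with the data in any way. Set $\calG_t=\sigma(H_0,\dots,H_t,X_1,\dots,X_t)$. If $C_n$ is drift-valid, then $n^{-1}\sum_{t\leq n}\E[X_t|\calG_{t-1}]\in C_n$ with probability at least $1-\alpha$.
\end{lemma}

\begin{proof}
Generate the variables in the order $H_0,X_1,H_1,X_2,\dots$ from their regular conditional laws. Each $H_t$ can be generated as a measurable function of the preceding variables and an independent uniform variable $\upsilon_t$. Draw all the $\upsilon_t$ in advance and condition on them. Then $H_t$ is a function of $X_1,\dots,X_t$, and the conditional mean of $X_t$ given its own past is the mean of the kernel used to generate it, namely $\E[X_t|\calG_{t-1}]$. Apply drift-validity to this conditional law and average over $(\upsilon_t)$.
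\end{proof}

We now construct the variables $H_t$, assuming~\eqref{eq:lower-assumptions} throughout. Let $Z_t=(X_t-\mu I)/\sigma$, so that $\E Z_t=0$, $\E Z_t^2=I$ and $\|Z_t\|\leq1/\sigma$. Fix a real number $s$ with $s^2\asymp r/n$, put $c=\sqrt{1-s^2}$, and define
\[
A_t:=cI+sZ_t,\qquad B_t:=-sI+cZ_t.
\]
These matrices satisfy
\begin{equation}
\label{eq:AB}
cA_t-sB_t=I,\qquad\E A_t^2=\E B_t^2=I,\qquad\E A_tB_t=\E B_tA_t=0.
\end{equation}
Let $w=\lceil n/r\rceil$ and $N_{t,k}=\sum_{i=0}^k\binom{n-t}{i}w^{k-i}$ for $0\leq k\leq r$, with $N_{t,k}=0$ for $k<0$. Then
\begin{equation}
\label{eq:dims}
N_{t-1,k}=N_{t,k}+N_{t,k-1},\qquad N_{t,k-1}\leq\frac{N_{t,k}}{w},\qquad N_{t,r}\leq w^re^{n/w}\leq\Big(\frac{6n}{r}\Big)^r=o(d).
\end{equation}

The hidden variable at time $t$ is a flag $\calE_t=(E_t^0\subset\dots\subset E_t^r)$ of subspaces of $\mathbb R^d$ with $\dim E_t^k=N_{t,k}$. We set $E_t^k=\{0\}$ for $k<0$. Draw $\calE_n$ uniformly at random and independently of the data, and let $u$ be a unit vector spanning $E_n^0$. For $t=n,\dots,1$, and for $k=0,\dots,r$ in turn, draw $E_{t-1}^k$ uniformly among the subspaces of dimension $N_{t-1,k}$ that contain
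\[
E_{t-1}^{k-1}+A_tE_t^k+B_tE_t^{k-1}.
\]
This is possible because $E_{t-1}^{k-1}$ already contains $A_tE_t^{k-1}+B_tE_t^{k-2}$, so the displayed space has dimension at most
\[
N_{t-1,k-1}+(N_{t,k}-N_{t,k-1})+(N_{t,k-1}-N_{t,k-2})=N_{t-1,k}.
\]
Take $H_t=\calE_t$, and let $\Pi_t$ be the orthogonal projection onto $E_t^r$. The construction does not alter the data, which remain iid. Given the flags, however, the data drift.

\begin{lemma}
\label{lem:drift}
Almost surely and uniformly in $t\leq n$,
\[
\big\|\E[X_t|\calG_{t-1}]-\mu I-2s\sigma\,\Pi_{t-1}\big\|=o(|s|\sigma).
\]
\end{lemma}

The proof is in Appendix~\ref{proof:drift}. The idea is that most of $E_{t-1}^k$ consists of $A_tE_t^k$, on which the quadratic form of $Z_t$ averages to about $2s$.

The subspaces move with time, so the drifts need not add up. The next lemma shows that they do add up in the direction $u$.

\begin{lemma}
\label{lem:contain}
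There are random vectors $z_t$ with $|(I-\Pi_t)u|\leq|z_t|$ and
\[
\E|z_t|^2=\P\big(\Bin(n-t,s^2)>r\big).
\]
If $r=1$, then $\max_t\Var(|z_t|^2)\to0$.
\end{lemma}

\begin{proof}
Set $y_n^0=u$ and $y_n^k=0$ for $k\neq0$, and define
\[
y_{t-1}^k:=cA_ty_t^k-sB_ty_t^{k-1}.
\]
By induction, $y_t^k\in E_t^k$ for $k\leq r$, and $\sum_ky_t^k=u$ by the first identity in~\eqref{eq:AB}. So we may take $z_t=\sum_{k>r}y_t^k$. The vectors $y_t^k$ are independent of $Z_t$, so the other identities in~\eqref{eq:AB} give
\[
\E\langle y_{t-1}^k,y_{t-1}^l\rangle=c^2\,\E\langle y_t^k,y_t^l\rangle+s^2\,\E\langle y_t^{k-1},y_t^{l-1}\rangle.
\]
Hence $\E\langle y_t^k,y_t^l\rangle$ vanishes for $k\neq l$ and equals $\P(\Bin(n-t,s^2)=k)$ for $k=l$. This proves the first claim. The variance bound is proved in Appendix~\ref{proof:variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda=r-r^{2/3}$ in case (a) and $\lambda=2$ in case (b). Run the construction twice, with $s=\pm\sqrt{\lambda/n}$, using the same data and the same terminal flag. Let $M^\pm$ be the two resulting average conditional means, and let $\bar z^\pm=n^{-1}\sum_{t\leq n}|z^\pm_{t-1}|^2$. By Lemma~\ref{lem:hidden}, both $M^+$ and $M^-$ lie in $C_n$ with probability at least $1-2\alpha$. On this event, Lemmas~\ref{lem:drift} and~\ref{lem:contain} give
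\[
\rad(C_n)\geq\frac12\langle u,(M^+-M^-)u\rangle\geq2\sigma\sqrt{\frac\lambda n}\left(1-\frac{\bar z^++\bar z^-}{2}-o(1)\right).
\]
In case (a), Chebyshev's inequality gives $\E\bar z^\pm\leq\P(\Bin(n,\lambda/n)>r)\leq r^{-1/3}$. So $\bar z^\pm\to0$ in probability, while $\lambda/r\to1$.

In case (b), the variance bound and the Poisson limit of the binomial show that $1-\bar z^\pm$ converges in probability to
\[
\int_0^1(1+2x)e^{-2x}\,\d x=1-2e^{-2}.
\]
Finally, $2\sqrt2\,(1-2e^{-2})>2.06$.
\end{proof}

By Lemma~\ref{lem:drift}, every conditional mean in the construction lies within $O(\sigma\sqrt{r/n})$ of $\mu I$. The lower bound therefore persists even if the drift is known to be this small.

\subsection{The price of drift}

Let us put the two sides together.

\begin{corollary}
\label{cor:price}
Let the data be iid from a rotation-invariant law with eigenvalues in $[0,1]$, nonrandom trace, and $\sigma$ bounded away from zero. Fix $\alpha\in(0,1/2)$ and $\delta>0$, choose $\eps$ small enough in terms of $\delta$, and let $d,t\to\infty$. The upper bounds below hold with probability $1-o(1)$. The lower bounds hold for every drift-valid $C_t$ with probability at least $1-2\alpha-o(1)$.
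\begin{enumerate}
\item If $t\geq d^{1+\delta}$ and $\log\log t=o(d)$, then $W_t\leq(2+\delta)\sigma/\sqrt t$.
\item If $t=o(d)$, then $\rad(C_t)\geq2.06\,\sigma/\sqrt t$.
\item If $\log\log d\ll\log t\ll\log d$, then
\[
W_t\leq(2+\delta)\,\sigma\sqrt{\frac{\log d}{t\log t}}\qquad\text{and}\qquad\rad(C_t)\geq(2-\delta)\,\sigma\sqrt{\frac{\log d}{t\log t}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The orthogonal group acts irreducibly on the traceless symmetric matrices. So $G$ is a multiple of the traceless part of a matrix from the Gaussian orthogonal ensemble. It follows that $\E\|G\|=(2+o(1))\sigma$ and $\sigma_*^2\leq2\sigma^2/d$, and so $\omega_{\alpha_j}(G)=(2+o(1))\sigma$ in all three regimes. The upper bounds now follow from Theorem~\ref{thm:width}. The lower bounds follow from Theorem~\ref{thm:lower}, with $r=1$ in the second regime and $r=\lfloor\log d/\log t\rfloor-1$ in the third. In the latter case $(6t/r)^r\leq t^r\leq d/t$ eventually.
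\end{proof}

\section{Summary}

We have constructed a fully empirical CS for the average conditional mean of bounded matrices. On iid data it exceeds the Gaussian benchmark by essentially $2\sigma\sqrt{\log(d)/(t\log t)}$ at most, and it attains the benchmark once $t\geq d^{1+\eps}$. Neither the constant nor the threshold can be improved. Thus robustness to drift, which is free to first order for scalars, has an exact price for matrices.

Some questions remain. When $t=d^c$ with $0<c<1$, we know the optimal radius only up to a constant factor. Our upper bound needs $t\sigma^2$ to exceed a large power of $\log d$, and a version with moderate constants would be needed in practice. Finally, our lower bound uses rotation invariance, and it would be interesting to characterize the price of drift for an arbitrary law.

\newpage
\appendix

\section{Related Work}
\label{app:related}

Confidence sequences were introduced by \citet{darling1967}. The supermartingale approach to empirical Bernstein CSs was developed in \citep{howard2020,howard2021,wsr2024} and extended to matrices in \citep{wang2025,chugg2025}. We use the supermartingale of \citet{wang2025} directly, to control the martingale on short blocks.

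The removal of $\log d$ from matrix concentration inequalities is the subject of \citet{bbvh2023} for Gaussian matrices, of \citet{bvh2024} for independent sums, and of \citet{tropp2026} for independent sums and martingales. These bounds are stated in terms of population quantities. Lindeberg replacement applied to a smoothed maximum is a standard technique, used for example in \citep{cck2013,tropp2026}. Our reference matrix is a multiplier bootstrap draw as in \citep{cck2013}; see \citet{lopes2019} for bootstrap approximations of the operator norm with iid data. Operator norms of sums of tensor squares define quantum expanders \citep{pisier2012}, and the randomly shifted partition in Lemma~\ref{lem:kubo} is a familiar device from metric embeddings. The new ingredient is the inequality of that lemma, which lets closeness of the tensors take the place of domination of the covariances.

That validity over a large model can force wide confidence sets on a submodel is well known in nonparametric statistics \citep{low1997,robins2006}. That a martingale can acquire a drift in a larger filtration is the starting point of the theory of enlargement of filtrations \citep{jeulin1980}. \citet{rasonyi2008} study a different way of concealing a Brownian drift, through stochastic integration. We are not aware of an earlier use of an enlargement to bound the width of a matrix confidence set, or of a precedent for the flags of Section~\ref{sec:lower}.

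\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:comparison}}
\label{proof:comparison}

\paragraph{The potential.}
For $0<\beta\leq\theta$ and $A\in\calS_d$, define
\[
\Phi(A):=\theta^{-1}\log\tr e^{\theta\wt A},\qquad F(A):=e^{\beta\Phi(A)}.
\]
Both functions are convex, $\Phi$ is 1-Lipschitz in the operator norm, and
\begin{equation}
\label{eq:sandwich}
\|A\|\leq\Phi(A)\leq\|A\|+\theta^{-1}\log(2d).
\end{equation}
Write $F^{(k)}(A)[H]$ for the $k$th derivative of $x\mapsto F(A+xH)$ at zero, and let $f(x)=\tr e^{\theta(\wt A+x\wt H)}$. Duhamel's formula and H\"older's inequality for Schatten norms give $|f^{(k)}|\leq(\theta\|H\|)^kf$. Differentiating $f^{\beta/\theta}$ and $\theta^{-1}\log f$ three times, we find
\begin{equation}
\label{eq:third}
|F'''(A)[H]|\leq6\beta\theta^2\|H\|^3F(A),\qquad|\Phi'''(A)[H]|\leq6\theta^2\|H\|^3.
\end{equation}
Consequently,
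\begin{equation}
\label{eq:taylor}
\Big|F(A+H)-F(A)-F'(A)[H]-\tfrac12F''(A)[H]\Big|\leq\beta\theta^2\|H\|^3e^{\beta\|H\|}F(A).
\end{equation}
With $\rho=e^{\theta\wt A}/\tr e^{\theta\wt A}$, the second derivative is the nonnegative quadratic form
\begin{equation}
\label{eq:hessian}
F''(A)[H]=\beta\theta F(A)\Big\{\calK_\rho(\wt H)-(1-\beta/\theta)\tr\big[(\rho\otimes\rho)(\wt H\otimes\wt H)\big]\Big\}.
\end{equation}

\paragraph{Parameters and stopping.}
Write $\Delta=\Delta(v,L,h)$ and $\chi=\min\{e^h,h\sqrt d\}\geq1$. Note that $L>1$. We may assume $\Delta\geq2L$, since otherwise there is nothing to prove. Set
\[
\theta=\sqrt{\frac{2Lh}{v}},\qquad B=\left\lceil\frac{200^2L^4h^3}{\eps^2}\right\rceil,\qquad q=\frac vB+3\Delta,\qquad R=\sqrt{qL}.
\]
These choices give
\begin{equation}
\label{eq:params}
9B\chi\Delta\leq\eps v,\qquad6L\leq q\leq2v/B,\qquad\theta R\leq1/100.
\end{equation}
Let $\tau$ be the first $t\leq n$ at which either $D_t+2L>\Delta$ or~\eqref{eq:comparison} fails, with $\tau=n$ if there is no such time. Because $D_t$ is nondecreasing, it suffices to show that $S_\tau$ satisfies~\eqref{eq:comparison} with probability at least $1-\alpha$. We have $\|Q(Y_i)\|\leq1$. Also $\|\E Q(G)\|\leq1$, since $\pm2G\otimes G\preceq G^2\otimes I+I\otimes G^2$. So $D_t$ grows by at most 2 per step, and $D_\tau\leq\Delta$.

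Split $\{1,\dots,n\}$ into $B$ consecutive blocks $I_1,\dots,I_B$ of length at most $n/B+1$. Let $J_l=\{i\in I_l:i\leq\tau\}$ and $Z_l=\sum_{i\in J_l}\xi_i$. Let $G_l$ be distributed as $|I_l|^{1/2}G$, independently of everything else. On every path,
\begin{equation}
\label{eq:block}
\Big\|\sum_{i\in J_l}Q(Y_i)-|J_l|\,\E Q(G)\Big\|\leq2\Delta,\qquad\Big\|\sum_{i\in J_l}Y_i^2\Big\|\leq\frac vB+1+2\Delta\leq q.
\end{equation}
Also $\sigma^2(G_l)\leq q$.

\paragraph{Replacing one block.}
Fix $l$ and a matrix $A\in\calS_d$. In this step, all expectations are conditional on the observations before block $l$.

Let $\lambda=\sqrt{L/q}\leq1/2$. Applying~\eqref{eq:wr} to the stream that starts at block $l$, with optional stopping and~\eqref{eq:block}, gives $\E e^{\lambda\|Z_l\|}\leq2de^{L}\leq e^{2L}$. Since $1/R=\lambda/L$, Jensen's inequality gives $\E e^{\|Z_l\|/R}\leq e^2$. As $\beta R\leq1/100$,
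\[
\E\big[\|Z_l\|^3e^{\beta\|Z_l\|}\big]\leq e^2R^3\sup_{y\geq0}y^3e^{-0.99y}\leq11R^3.
\]
By~\eqref{eq:gauss}, the same bound holds for $G_l$.

We turn to the second-order term. The event $\{i\leq\tau\}$ is predictable, martingale increments are orthogonal, and $Y_i-\xi_i$ is predictable. Since $F''(A)$ is a nonnegative quadratic form,
\[
\E F''(A)[Z_l]=\E\sum_{i\in J_l}F''(A)[\xi_i]\leq\E\sum_{i\in J_l}F''(A)[Y_i].
\]
Apply Lemma~\ref{lem:kubo} on each path, with $p=2d$, to the matrices $(\wt Y_i)_{i\in J_l}$ and the reference $|J_l|^{1/2}\wt G$. Passing from $H$ to $\wt H$ does not change the norms in~\eqref{eq:block}, so $V\leq q$ and $D\leq2\Delta$. The second term in the braces in~\eqref{eq:hessian} adds at most $2\Delta$ to the difference. Both alternatives in the lemma then yield
\[
\sum_{i\in J_l}F''(A)[Y_i]\leq|J_l|\,\E F''(A)[G]+\beta\theta F(A)\,\frac{q+6\chi\Delta}{h}.
\]
The first term on the right is at most $\E F''(A)[G_l]$.

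Now expand $F(A+Z_l)$ and $F(A+G_l)$ using~\eqref{eq:taylor}. The first-order terms have mean zero, and $F(A)\leq\E F(A+G_l)$ by convexity. Therefore
\begin{equation}
\label{eq:one-block}
\E F(A+Z_l)\leq e^{\beta\gamma}\,\E F(A+G_l),\qquad\gamma:=\frac{\theta(q+6\chi\Delta)}{2h}+22\theta^2R^3.
\end{equation}

\paragraph{Conclusion.}
Apply~\eqref{eq:one-block} for $l=B,\dots,1$ with $A=\sum_{k<l}Z_k+\sum_{k>l}G_k$, conditioning also on the Gaussian terms in $A$. Together with~\eqref{eq:sandwich} and~\eqref{eq:gauss}, this gives
\[
\E e^{\beta\|S_\tau\|}\leq e^{\beta B\gamma}\,\E F(\sqrt n\,G)\leq\exp\Big\{\beta\Big(B\gamma+\frac{\log(2d)}{\theta}+\sqrt n\,\E\|G\|+\frac{\beta n\sigma_*^2(G)}{2}\Big)\Big\}.
\]
Let $x=\log(1/\alpha)$ and choose $\beta=\min\{\theta,\sqrt{2x/(n\sigma_*^2(G))}\}$. Then
\[
\frac{\beta n\sigma_*^2(G)}{2}+\frac x\beta\leq\sigma_*(G)\sqrt{2nx}+\frac x\theta.
\]
By Markov's inequality, with probability at least $1-\alpha$,
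\[
\|S_\tau\|\leq\sqrt n\,\omega_\alpha(G)+L/\theta+B\gamma.
\]
Put $T=L/\theta=\theta v/(2h)=\frac12\sqrt{2vL/h}$. By~\eqref{eq:params},
\[
B\gamma\leq\frac{\theta(v+9B\chi\Delta)}{2h}+22\theta^2B\Big(\frac{2vL}{B}\Big)^{3/2}\leq(1+\eps)T+\frac{176L^2h^{3/2}}{\sqrt B}\,T\leq(1+2\eps)T.
\]
Hence $L/\theta+B\gamma\leq2(1+\eps)T$, which is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:width}}
\label{proof:width}

Let $M=\E X_1$, $v=n\sigma^2$ and $\calL=\log(3dt/\alpha)\geq\log3$. Write $a\lesssim b$ if $a\leq C\calL^Cb$ for a constant $C$ depending only on $\eps$, and write $\wt O(b)$ for such a quantity $a$. For instance, $j$, $L$ and $n/m$ are all $\lesssim1$. The notation $o(\cdot)$ refers to the limit $K\to\infty$, uniformly in everything except $\eps$. Since $v\geq\calL^K$, we have $\wt O(v^a)=o(v^b)$ for any fixed $a<b$.

\paragraph{Step 1: The tensor concentrates.}
The matrices $\xi_i=X_i-M$ are iid with $\|\xi_i\|\leq1$ and $\E Q(\xi_i)=\E Q(G)$. Moreover $Q(\xi_i)^2\preceq\xi_i^2\oplus(\xi_i^2\otimes I)$, so $\|\E Q(\xi_i)^2\|\leq\sigma^2$. Apply the matrix Bernstein inequality \citep[Theorem 1.4]{tropp2012} and a union bound. With probability at least $1-t^{-2}/2$, for all $s\leq n$,
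\[
\Big\|\sum_{i\leq s}\xi_i\Big\|+\Big\|\sum_{i\leq s}Q(\xi_i)-s\,\E Q(G)\Big\|\lesssim\sigma\sqrt s+1.
\]
We work on this event. Let $b_i=Y_i-\xi_i=i^{-1}(M-I/2-\sum_{l<i}\xi_l)$. Then $\|b_i\|\leq1$ and $\sum_{i\leq n}\|b_i\|\lesssim\sqrt v$. Since $\|Q(Y_i)-Q(\xi_i)\|\leq2\|b_i\|$,
\[
\max_{s\leq n}\|T_s-s\,\E Q(G)\|\lesssim\sqrt v.
\]
It follows that $\Dhat_t\lesssim\sqrt v$ and $n\|\E_gQ(\Ghat)-\E Q(G)\|\lesssim\sqrt v$. Both $\sigma^2(G)$ and $\sigma_*^2(G)=\sup_{|u|=1}\langle u\otimes u,\E[G\otimes G]\,u\otimes u\rangle$ are 1-Lipschitz functions of $\E Q(G)$. Therefore
\begin{equation}
\label{eq:variances}
\vhat=(1+o(1))v,\qquad\sqrt n\,\sigma_*(\Ghat)\leq\sqrt n\,\sigma_*(G)+\wt O(v^{1/4}).
\end{equation}

\paragraph{Step 2: Time $t$ is certified.}
For large $K$ we have $t>m$ and $1\leq h\lesssim1$. In both cases of the definition of $h$, we have $\min\{e^h,h\sqrt d\}\leq h\,\vhat^{1/(2\eta)}$. Hence $v^{1-1/(2\eta)}\lesssim\Delta(\vhat,L,h)$, whereas $\Dhat_t+2L\lesssim v^{1/2}$. Since $\eta>1$, condition~\eqref{eq:certified} holds for large $K$.

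\paragraph{Step 3: The Gaussian width is estimated accurately.}
Let $\Psi=\E_g\|\sum_{i\leq m}g_i\xi_i\|$. By the triangle inequality,
\[
\sqrt m\,\E_g\|\Ghat\|\leq\Psi+\Big(2\log(2d)\sum_{i\leq m}\|b_i\|^2\Big)^{1/2}\leq\Psi+\wt O(v^{1/4}).
\]

To bound $\E\Psi$, split $\{1,\dots,m\}$ into at most $2v$ blocks of length at most $\lceil\sigma^{-2}\rceil$. We have $\E e^{\pm g_i\xi_i}=\E e^{\xi_i^2/2}\preceq e^{\sigma^2}I$. By the Golden--Thompson inequality, the sum $A$ of the terms $g_i\xi_i$ over one block satisfies $\E e^{\|A\|}\leq2de^2$, and so $\E\|A\|^3\lesssim1$. By~\eqref{eq:gauss}, the same holds for the Gaussian matrix with the covariance of $A$. Replace the blocks by these Gaussians one at a time. The first two moments match, so by~\eqref{eq:third} each replacement changes $\E\Phi$ by $\wt O(\theta^2)$. Taking $\theta=v^{-1/3}$ and using~\eqref{eq:sandwich},
\[
\E\Psi\leq\sqrt m\,\E\|G\|+\wt O(\theta^{-1}+\theta^2v)=\sqrt m\,\E\|G\|+\wt O(v^{1/3}).
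\]
In particular, $\E\Psi\lesssim\sqrt v$.

Next, let $\Psi_i$ be defined like $\Psi$ but without the $i$th term. Jensen's inequality and the triangle inequality give $0\leq\Psi-\Psi_i\leq1$. If $\phi$ is a norming functional for $\sum_lg_l\xi_l$, then removing the $i$th term decreases the norm by at most $g_i\phi(\xi_i)$. Summing over $i$ gives $\sum_i(\Psi-\Psi_i)\leq\Psi$. Thus $\Psi$ is self-bounding, and \citet[Theorem 6.12]{blm2013} gives
\[
\P(\Psi\geq\E\Psi+y)\leq\exp\Big\{-\frac{y^2}{2\E\Psi+2y/3}\Big\}.
\]
So $\Psi\leq\E\Psi+\wt O(v^{1/4})$ with probability at least $1-t^{-2}/2$. Combining these estimates with~\eqref{eq:variances} and $n/m\lesssim1$,
\begin{equation}
\label{eq:omega-hat}
\sqrt n\,\omega_{\alpha_j}(\Ghat)\leq\sqrt n\,\omega_{\alpha_j}(G)+o(\sqrt v).
\end{equation}

\paragraph{Step 4: Collecting terms.}
In the definition of $U_m$, take the smallest $k\geq1$ with $2^k\geq\sqrt{V_m/L}$. Then $k\leq j$, so $\log(4dk(k+1)/\alpha)\leq2L$ and $U_m\leq5\sqrt{V_mL}+4L$. By the choice of $m$, we have $V_mL\leq\vhat/j^2+L$. Since $j\geq\log_2t\to\infty$, it follows that $U_m=o(\sqrt v)$. With~\eqref{eq:omega-hat},
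\[
tW_t\leq\sqrt n\,\omega_{\alpha_j}(G)+o(\sqrt v)+\eta\sqrt{2\vhat L/h}.
\]
If $\vhat\geq d^\eta$, the last term is $\eta\sqrt{2\vhat/\log\vhat}=o(\sqrt v)$. By~\eqref{eq:variances}, this case occurs whenever $t\sigma^2\geq2d^\eta$. Otherwise the last term is $(2+o(1))\eta^{3/2}\sqrt{vL/\log v}$. Since $\sqrt v\leq2\sqrt n\,\E\|G\|$, the $o(\sqrt v)$ terms can be absorbed into the first term. The theorem follows from $n\leq\eta t$ and $v\geq t\sigma^2$. \qed

\subsection{Proof of Lemma~\ref{lem:drift}}
\label{proof:drift}

The variables $X_1,\dots,X_{t-1}$ and $\calE_0,\dots,\calE_{t-2}$ are functions of $\calE_{t-1}$ and of randomness that is independent of $(\calE_{t-1},Z_t)$. Hence $\E[Z_t|\calG_{t-1}]=\E[Z_t|\calE_{t-1}]$.

The law of $(\calE_{t-1},Z_t)$ is invariant under simultaneous rotation, so this conditional expectation has a version that is an equivariant function of the flag. It therefore commutes with every orthogonal matrix that fixes the flag. Let $\Pi^k$ be the projection onto $E_{t-1}^k$, with $\Pi^{-1}=0$ and $\Pi^{r+1}=I$. We conclude that
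\begin{equation}
\label{eq:layers}
\E[Z_t|\calE_{t-1}]=\sum_{k=0}^{r+1}\gamma_k(\Pi^k-\Pi^{k-1}),\qquad\gamma_k=\frac{\E\tr[(\Pi^k-\Pi^{k-1})Z_t]}{\tr(\Pi^k-\Pi^{k-1})}.
\end{equation}
The coefficients are nonrandom because rotations act transitively on flags with given dimensions.

Fix $k\leq r$, and write $Z=Z_t$, $N=N_{t,k}$ and $a=s/c$. By~\eqref{eq:lower-assumptions}, $|a|/\sigma\to0$, so $A_t=c(I+aZ)$ is invertible. Let the columns of $J$ be an orthonormal basis of $E_t^k$, chosen independently of $Z$. Put $m_i=J^\top Z^iJ$ and $\Theta=2am_1+a^2m_2$. The projection $\Pi'$ onto $A_tE_t^k$ satisfies
\[
\tr(\Pi'Z)=\tr\big[(I+\Theta)^{-1}(m_1+2am_2+a^2m_3)\big].
\]
We have $\|m_i\|\leq\sigma^{-i}$ and $\|m_1\|_F^2\leq\tr m_2$, and the trace norm of $m_3$ is at most $\sigma^{-1}\tr m_2$. Hence $\|\Theta\|\leq3|a|/\sigma$ and $\|\Theta\|_F^2\leq9a^2\tr m_2$. Substituting $(I+\Theta)^{-1}=I-\Theta+(I+\Theta)^{-1}\Theta^2$ gives
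\[
\tr(\Pi'Z)=\tr m_1+2a\big(\tr m_2-\tr m_1^2\big)+O\big(a^2\sigma^{-1}\tr m_2\big).
\]
Now $\E\tr m_1=0$ and $\E\tr m_2=N$. By invariance, $\E Z_{11}^2=\sigma_*^2/\sigma^2$ and $\E Z_{12}^2\leq1/(d-1)$, so
\[
\E\tr m_1^2=N\,\E Z_{11}^2+N(N-1)\,\E Z_{12}^2\leq N\Big(\frac{\sigma_*^2}{\sigma^2}+\frac Nd\Big)=o(N).
\]
Thus $\E\tr(\Pi'Z)=(2+o(1))sN$.

The difference $\Pi^k-\Pi'$ is a projection of rank $N_{t,k-1}\leq N/w$. It contributes at most $N/(w\sigma)\leq Nr/(n\sigma)=o(|s|N)$ to the trace. Therefore, uniformly in $t$ and $k\leq r$,
\[
\E\tr(\Pi^kZ_t)=(2+o(1))\,s\,N_{t-1,k}.
\]
By~\eqref{eq:dims}, consecutive dimensions differ by a factor of at least $w\to\infty$, so $\gamma_k=(2+o(1))s$ for $k\leq r$. Since $\E\tr Z_t=0$ and $N_{t-1,r}=o(d)$, we also have $\gamma_{r+1}=o(|s|)$. Substituting into~\eqref{eq:layers} and multiplying by $\sigma$ proves the lemma. \qed

\subsection{The variance bound in Lemma~\ref{lem:contain}}
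\label{proof:variance}

Let $r=1$, so that $s^2\asymp1/n$. Since $cA_t=I+sB_t$, the recursion reads
\[
y_{t-1}^k=y_t^k+sB_t(y_t^k-y_t^{k-1}),\qquad z_{t-1}=z_t-sB_ty_t^1.
\]
Hence the $d\times3$ matrix $\mathbf y_t=[y_t^0,y_t^1,z_t]$ satisfies $\mathbf y_{t-1}=\mathbf y_t+sB_t\mathbf y_tR$ for a fixed $3\times3$ matrix $R$. Let $\Gamma_t=\mathbf y_t^\top\mathbf y_t$. Using $\E B_t=-sI$ and $\E B_t^2=I$,
\[
\Gamma_{t-1}=\Gamma_t+s^2\big(R^\top\Gamma_tR-\Gamma_tR-R^\top\Gamma_t\big)+\Xi_t,\qquad\E[\Xi_t|\mathbf y_t]=0.
\]
For unit vectors $x$ and $x'$, polarization gives $\E\langle x,Z_tx'\rangle^2\leq\sigma_*^2/\sigma^2$. Also $\E\langle x,B_t^2x'\rangle^2\leq4\sigma^{-2}\E|B_tx'|^2=4\sigma^{-2}$, since $\|B_t\|\leq2/\sigma$. So, by~\eqref{eq:lower-assumptions},
\[
\E\big[\|\Xi_t\|_F^2\,\big|\,\mathbf y_t\big]\leq C\,\frac{s^2\sigma_*^2+s^4}{\sigma^2}\,\|\Gamma_t\|_F^2=o(1/n)\,\|\Gamma_t\|_F^2.
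\]
It follows first that $\E\|\Gamma_{t-1}\|_F^2\leq(1+C/n)\,\E\|\Gamma_t\|_F^2$, so these moments are bounded. It then follows that $\nu_t:=\E\|\Gamma_t-\E\Gamma_t\|_F^2$ satisfies $\nu_{t-1}\leq(1+C/n)\nu_t+o(1/n)$. Since $\nu_n=0$, we get $\max_t\nu_t\to0$. This suffices because $|z_t|^2$ is an entry of $\Gamma_t$. \qed

\section{Constant means and independent observations}
\label{app:no-price}

We verify that neither dependence nor drift alone forces a dimension factor on the laws of Corollary~\ref{cor:price}. Both arguments are standard and concern a fixed time $t$.

Suppose first that the conditional mean is a constant $M$, with arbitrary dependence. Let $t$ be even, and let $\Xbar'$ and $\Xbar''$ be the averages of the two halves of the sample. Choose a unit vector $u$ with $|\langle u,(\Xbar'-M)u\rangle|=\|\Xbar'-M\|$. It depends only on the first half, so we may apply the Azuma--Hoeffding inequality to $\langle u,X_iu\rangle$ on the second half. With probability at least $1-\alpha$,
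\[
\|\Xbar'-M\|\leq\|\Xbar'-\Xbar''\|+\sqrt{\log(2/\alpha)/t}.
\]

Suppose instead that the observations are independent, with arbitrary means. Let $\varepsilon_i$ be independent random signs. Symmetrization and the bounded differences inequality show that, with probability at least $1-\alpha$,
\[
\|\Xbar_t-M_t\|\leq\frac2t\,\E_\varepsilon\Big\|\sum_{i\leq t}\varepsilon_i(X_i-I/2)\Big\|+3\sqrt{\frac{\log(1/\alpha)}{2t}}.
\]

Under the laws of Corollary~\ref{cor:price}, concentration on the sphere shows that $\langle u,(X_i-\mu I)u\rangle$ is sub-Gaussian with variance proxy $O(1/d)$. A union bound over a net of $9^d$ unit vectors then shows that both radii have expectation $O(t^{-1/2})$, uniformly in $d$.

\end{document}
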